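\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Pb}[Tm]{Problem}
\newtheorem{Df}[Tm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bK}{{\bf K}}
\newcommand{\sq}{{\rm sq}_-}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Poles and missed interpolation conditions]
{Poles and missed conditions in boundary interpolation for generalized Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
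\maketitle

\begin{quote}
The number of negative squares in Potapov's fundamental matrix inequality is shown to equal the number of poles of the function plus the number of interpolation conditions that it misses. The functions for which this sum has a given value are described by linear fractional formulas. They may be matrix valued, the boundary nodes may form an arbitrary set and have arbitrary multiplicities, and the Pick matrix may be singular.
\end{quote}

\section{Introduction}

A $p\times q$ matrix function $w$, meromorphic on the unit disk $\D$, belongs to the {\em generalized Schur class} $\cS_\kappa$ if the kernel
$$
K_w(z,\zeta)=\frac{I_p-w(z)w(\zeta)^*}{1-z\bar\zeta}
$$
has $\kappa$ negative squares on the set $\rho(w)\subseteq\D$ where $w$ is analytic. We then write $\sq w=\kappa$; this is the total pole multiplicity of $w$ in $\D$. The Pontryagin space with reproducing kernel $K_w$ is denoted by $\cH(w)$ and its inner product by $[\cdot,\cdot]$. For a Hermitian form $Q$ we put $Q[x]=Q(x,x)$, and $\sq Q$ is the supremum of the dimensions of negative definite subspaces. All limits at points of the unit circle $\T$ are nontangential.

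Bolotnikov and Kheifets \cite{BK} studied scalar functions subject to the conditions
\begin{equation}\label{simple}
\lim_{z\to t}w(z)=w_t,\qquad d_w(t):=\lim_{z\to t}K_w(z,z)\le\gamma_t
\end{equation}
at finitely many nodes $t\in\T$, where $|w_t|=1$ and $\gamma_t$ is real. Suppose that the Pick matrix is invertible and has $\kappa$ negative eigenvalues. Their main theorem \cite[Theorem 2.2]{BK} gives a linear fractional transformation which maps $\cS_0$ onto the set of functions that have $\kappa'\le\kappa$ poles and violate \eqref{simple} at $\kappa-\kappa'$ nodes. Our aim is to show that this exchange of poles for conditions requires none of the restrictions just listed.

We first explain how conditions are counted at a multiple node. {\em Scalar data} consist of an arbitrary set $\cZ\subseteq\T$ and, for each $t\in\cZ$, an integer $n_t\ge1$ and a function $s_t$ which is analytic near $t$ and unimodular on $\T$ near $t$. Let $m_t(w)$ be the largest $m\in\{1,\ldots,n_t\}$ such that
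\begin{equation}\label{jet}
\frac{w(z)}{s_t(z)}=1+c\,(z\bar t-1)^{2m-1}+o(|z-t|^{2m-1})\quad\mbox{with}\quad(-1)^mc\ge0,
\end{equation}
and let $m_t(w)=0$ if there is no such $m$. We say that $w$ misses $n_t-m_t(w)$ conditions at $t$. For $n_t=1$ and $s_t(z)=w_t(z\bar t)^{\gamma_t}$, condition \eqref{jet} is equivalent to \eqref{simple}.

For matrix functions, tangential conditions can be combined linearly, so the count has to be a codimension. We use data of the kind introduced by Katsnelson, Kheifets and Yuditskii \cite{KKY}.

\begin{Df}\label{D:data}
{\rm A {\em data set} consists of a complex vector space $X$, a Hermitian form $P$ on $X$, and linear maps $T:X\to X$, $E:X\to\C^p$, $C:X\to\C^q$ such that
\begin{equation}\label{stein}
P[x]-P[Tx]=|Ex|^2-|Cx|^2\qquad(x\in X).
\end{equation}
We require that $I-zT$ be bijective for $z$ in some open disk $\Omega\subseteq\D$ and that $G(z)x$ be analytic on $\Omega$ for every $x$, where
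$$
G(z)=\begin{bmatrix}E\\C\end{bmatrix}(I-zT)^{-1}.
$$
Put $F_w(z)=[I_p,\,-w(z)]\,G(z)$. A generalized Schur function $w$ {\em interpolates} a subspace $\cM\subseteq X$ if
$$
T\cM\subseteq\cM,\qquad F_wx\in\cH(w)\quad\mbox{and}\quad[F_wx,F_wx]\le P[x]\quad(x\in\cM).
$$
It does so {\em exactly} if equality holds for all $x\in\cM$. The {\em defect} $\delta(w)\in\{0,1,\ldots,\infty\}$ is the least codimension of a subspace interpolated by $w$.}
\end{Df}

Here elements of $\cH(w)$ are identified with their restrictions to $\Omega\cap\rho(w)$. Replacing $\Omega$ by a smaller disk does not change $\delta(w)$. We do this without comment, so that the meromorphic functions in use are analytic on $\Omega$.

We speak of {\em boundary data} if $X$ is the algebraic direct sum of finite dimensional $T$-invariant spaces $X_t$ $(t\in\cZ\subseteq\T)$ on which $T-\bar tI$ is nilpotent. We then put $n_t=\dim X_t$, and $\delta_t(w)$ denotes the defect for the data restricted to $X_t$. Scalar data are a special case. Give $X_t$ a basis $x_{tj}$ $(0\le j<n_t)$, put $x_{t,-1}=0$, and let
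$$
Tx_{tj}=\bar tx_{tj}+x_{t,j-1},\quad Ex_{t0}=1,\quad Ex_{tj}=0\;\;(j>0),\quad Cx_{tj}=\overline{s_t^{(j)}(t)}/j!,
$$
\begin{equation}\label{pick}
P(x_{\tau l},x_{tj})=\frac{1}{j!\,l!}\,\partial_z^j\partial_{\bar\zeta}^l\,\frac{1-s_t(z)\overline{s_\tau(\zeta)}}{1-z\bar\zeta}\bigg|_{z=t,\ \zeta=\tau}.
\end{equation}
For $t=\tau$ the quotient is analytic in $(z,\bar\zeta)$ by the reflection principle. Multiplying it by $1-z\bar\zeta$ and comparing Taylor coefficients gives \eqref{stein}. We shall see that $\delta(w)=\sum_t(n_t-m_t(w))$ for these data.

\begin{Pb}[${\bf P}_k$]
Given a data set and an integer $k\ge0$, find all generalized Schur functions $w$ with $\sq w+\delta(w)=k$.
\end{Pb}

Problem 1.6 of \cite{BK} is the case of finitely many simple scalar nodes and $k=\sq P$.

\section{Main results}

Let $\cL$ be the space of finitely supported functions $\ell:\Omega\to\C^p$. For a function $f$ and a kernel $K$ write $\langle f,\ell\rangle=\sum_z\ell(z)^*f(z)$ and $K\ell=\sum_\zeta K(\cdot,\zeta)\ell(\zeta)$. Potapov's fundamental matrix inequality concerns the form
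$$
\bK_w[x,\ell]=P[x]+2\re\langle F_wx,\ell\rangle+\langle K_w\ell,\ell\rangle\qquad(x\in X,\ \ell\in\cL).
$$

\begin{Tm}\label{T:index}
For every data set and every generalized Schur function $w$,
$$
\sq\bK_w=\sq w+\delta(w).
$$
In particular, ${\bf P}_k$ has no solution if $k<\sq P$.
\end{Tm}

Let $J={\rm diag}(I_p,-I_q)$. Denote by ${\mathcal W}_\kappa$ the class of meromorphic matrix functions $\Theta$ on $\D$ whose boundary values are $J$-unitary almost everywhere and for which
$$
K_{\Theta,J}(z,\zeta)=\frac{J-\Theta(z)J\Theta(\zeta)^*}{1-z\bar\zeta}
$$
has $\kappa$ negative squares. We consider two settings.

\smallskip
(a) A data set is given with $X=\C^n$ and $P(x,y)=y^*Px$, where the matrix $P$ is invertible and $\sq P=\kappa$. We fix $\mu\in\T$ with $I-\mu T$ invertible and put
\begin{equation}\label{theta}
\Theta(z)=I-(1-z\bar\mu)G(z)P^{-1}G(\mu)^*J.
\end{equation}

(b) Any $\Theta\in{\mathcal W}_\kappa$ is given. After a conformal change of variable, it is analytic at $0$. Let $(X,P)$ be the Pontryagin space with reproducing kernel $K_{\Theta,J}$. Let $T=R_0$, where $(R_af)(z)=(f(z)-f(a))/(z-a)$, and let $Ex$ and $Cx$ be the two components of $x(0)$. By \cite[Section 6]{AD}, $R_0$ is a bounded operator on $X$ and the de Branges identity \eqref{stein} holds. Thus we have a data set, with $G(z)x=x(z)$.

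\begin{Tm}\label{T:lft}
In either setting, let $\nu\ge0$. The formula
$$
w={\bf T}_\Theta[\cE]:=(\Theta_{11}\cE+\Theta_{12})(\Theta_{21}\cE+\Theta_{22})^{-1}
$$
defines a bijection from $\cS_\nu$ onto the solution set of ${\bf P}_{\kappa+\nu}$.
\end{Tm}

The question of the range of ${\bf T}_\Theta$ is raised in \cite[Section 2]{BK} and answered there for $\nu=0$ and rational $2\times2$ functions $\Theta$ with simple poles on $\T$. For general $\Theta$, Derkach and Dym \cite[Theorem 1.1]{DD} characterized the part of ${\bf T}_\Theta[\cS_\nu]$ that lies in $\cS_{\kappa+\nu}$, which is the case $\delta(w)=0$. Theorem \ref{T:lft} describes the whole range. The next theorem expresses it in terms of boundary values.

\begin{Tm}\label{T:bdry}
Let boundary data and a generalized Schur function $w$ be given.
\begin{enumerate}
\item We have $\delta(w)=\sum_{t\in\cZ}\delta_t(w)$.
\item Let $\cM\subseteq X_t$ be $T$-invariant, with a basis of Jordan chains $x_{ij}$ $(0\le j<m_i)$, so that $(T-\bar tI)x_{ij}=x_{i,j-1}$. Put
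$$
x_i(z)=\sum_j(\bar z-\bar t)^jx_{ij},\qquad a_i(z)=(Ex_i(z))^*,\qquad b_i(z)=(Cx_i(z))^*,
$$
$$
P^w_z(x_{i'l},x_{ij})=\frac1{j!\,l!}\,\partial_z^j\partial_{\bar z}^l\big(a_i(z)K_w(z,z)a_{i'}(z)^*\big).
$$
Then $w$ interpolates $\cM$ if and only if
\begin{equation}\label{tang}
a_i(z)w(z)=b_i(z)+o(|z-t|^{m_i-1})\quad\mbox{for all }i
\end{equation}
and the forms $P_z^w$ have a finite limit $P^w\le P|_\cM$ as $z\to t$. In this case $P^w[x]=[F_wx,F_wx]$.
\item For scalar data, $\delta_t(w)=n_t-m_t(w)$. Moreover, $w$ interpolates $X_t$ exactly if and only if $w(z)=s_t(z)+o(|z-t|^{2n_t-1})$.
\end{enumerate}
\end{Tm}

For Schur functions, results like (2) and (3) are due to Bolotnikov and Dym \cite{BD} and Bolotnikov and Kheifets \cite{BK2}. Scalar indefinite problems with one multiple boundary node and no missed conditions were solved in \cite{ADLW,ADLRS}.

Next we determine what a given parameter loses at each node. For boundary data in setting (a), define the {\em dual data} on $\C^n$ by
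$$
\wt T=(T^*)^{-1},\qquad\wt P=-P^{-1},\qquad\begin{bmatrix}\wt E\\ \wt C\end{bmatrix}=G(\mu)P^{-1}(I-\mu\wt T).
$$
Objects built from them carry a tilde.

\begin{Tm}\label{T:dual}
The dual data are boundary data with the same nodes and the same $n_t$. Let $\cE\in\cS_\nu$, $w={\bf T}_\Theta[\cE]$ and $t\in\cZ$.
\begin{enumerate}
\item We have $\delta_t(w)+\wt\delta_t(\cE)=n_t$.
\item The function $w$ interpolates $X_t$ exactly if and only if there is no $y\ne0$ with $\wt Ty=\bar ty$ such that, as $z\to t$,
$$
(\wt Ey)^*\cE(z)\to(\wt Cy)^*\quad\mbox{and}\quad(\wt Ey)^*K_\cE(z,z)\wt Ey\ \mbox{ has a finite limit}.
$$
\end{enumerate}
\end{Tm}

Thus $w$ misses as many conditions at $t$ as $\cE$ satisfies in the dual problem. For simple scalar nodes and $\nu=0$, the dual condition is condition ${\bf C}_{4-6}$ of \cite{BK}. For interior nodes, excluded parameters were studied in \cite{AmD}, and scalar losses were counted in \cite{Bol}.

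We now allow $P$ to be degenerate and $X$ to have any dimension. Let $N:X\to\C^k$ be a linear map such that $P[x]+|Nx|^2\ge0$ for all $x$. Let $H$ be the Hilbert space generated by this nonnegative form, and let $\widehat x$ be the class of $x$. By \eqref{stein},
$$
V:(\widehat x,\,Cx,\,NTx)\longmapsto(\widehat{Tx},\,Ex,\,Nx)
$$
extends to an isometry between closed subspaces of $H\oplus\C^{q+k}$ and $H\oplus\C^{p+k}$. Denote their orthogonal complements by $\mathfrak N$ and $\mathfrak N_*$. A {\em parameter} is now an analytic function $\cE$ on $\D$ whose values are contractions from $\mathfrak N$ to $\mathfrak N_*$. Write $V\oplus\cE(z)=[V_{ij}(z)]_{i,j=0}^1$, with $V_{00}$ acting on $H$, and put
$$
S=V_{11}+zV_{10}(I-zV_{00})^{-1}V_{01}=\begin{bmatrix}S_{11}&S_{12}\\S_{21}&S_{22}\end{bmatrix}:\ \C^q\oplus\C^k\to\C^p\oplus\C^k.
$$
Call $\cE$ {\em proper} if $\det(zI_k-S_{22}(z))\not\equiv0$. In that case define
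\begin{equation}\label{red}
w_{N,\cE}=S_{11}+S_{12}(zI_k-S_{22})^{-1}S_{21}.
\end{equation}

\begin{Tm}\label{T:deg}
Let any data set with $\kappa=\sq P<\infty$ be given.
\begin{enumerate}
\item Every $w=w_{N,\cE}$ is a generalized Schur function with $\sq w+\delta(w)\le k$. Every solution of ${\bf P}_k$ has this form for some $N$ and some proper $\cE$.
\item Let $k=\kappa$. Fix $x_1,\ldots,x_\kappa\in X$ with Gram matrix $-I_\kappa$, and let $Nx=(P(x,x_j))_{j=1}^\kappa$. Then every parameter is proper, and $\cE\mapsto w_{N,\cE}$ maps onto the solution set of ${\bf P}_\kappa$. In particular, ${\bf P}_\kappa$ is always solvable.
\end{enumerate}
\end{Tm}

For $k=0$ this is the Arov--Grossman formula \cite{AG}, as used in \cite{KKY}. An indefinite abstract problem with invertible $P$ and no missed conditions is treated in \cite{Bai}. Theorems \ref{T:index}, \ref{T:bdry} and \ref{T:deg} immediately give the following.

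\begin{Cy}
For scalar data on an arbitrary set $\cZ\subseteq\T$,
$$
\sq P=\min_w\Big(\sq w+\sum_{t\in\cZ}\big(n_t-m_t(w)\big)\Big),
$$
where $w$ runs over all generalized Schur functions.
\end{Cy}

Unlike the Loewner type theorem in \cite{ADL}, this assumes nothing about accumulation points of $\cZ$. For finite $\cZ$ we can list all solvable problems.

\begin{Tm}\label{T:gap}
Let scalar data with finite $\cZ$ be given, and put $\kappa=\sq P$ and $d=\dim\ker P$.
\begin{enumerate}
\item If $d>0$, then ${\bf P}_\kappa$ has exactly one solution, which is a ratio of finite Blaschke products, and ${\bf P}_k$ has no solution for $\kappa<k<\kappa+d$.
\item For every $k\ge\kappa+d$, infinitely many $w\in\cS_k$ satisfy $w(z)=s_t(z)+o(|z-t|^{2n_t-1})$ at all $t\in\cZ$.
\end{enumerate}
\end{Tm}

We do not obtain a matrix analogue of Theorem \ref{T:gap}. Our last result applies to boundary values prescribed almost everywhere on a set. Here $M_f$ is multiplication by $f$ on the Hardy space $H^2$.

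\begin{Cy}\label{C:nud}
Let $X\subseteq H^2\oplus H^2$ be an $R_0$-invariant linear manifold on which $\|x_1\|^2-\|x_2\|^2$ has $\kappa<\infty$ negative squares. Then there are $f\in\cS_0$ and a Blaschke product $B$ of degree $\kappa$ such that $M_f^*x_1=M_B^*x_2$ for all $(x_1,x_2)\in X$.
\end{Cy}

For instance, let $u_1,u_2\in L^\infty(\T)$, and let $X$ consist of the Riesz projections of the pairs $(\bar u_1\varphi,\bar u_2\varphi)$, $\varphi\in L^2$. The conclusion then reads $fu_1=Bu_2$ almost everywhere. No bound of $\|x_2\|$ by a multiple of $\|x_1\|$ is assumed, so the corollary yields part (1) of the Main Theorem of \cite{ACDR} on Nudel$'$man's problem as originally stated. That paper was later corrected in \cite{ADR}, where some of its theorems were withdrawn and posed as open problems.

Section 3 collects the tools. Theorems \ref{T:index} and \ref{T:lft} are proved in Section 4, Theorem \ref{T:bdry} in Section 5, Theorem \ref{T:dual} in Section 6, and the remaining statements in Section 7. Section 8 works out a problem with a double node.

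\section{Some preliminaries}

We use the following standard facts; see \cite[Chapter 1 and Section 4.2]{ADRS}.
\begin{itemize}
\item For $w$ meromorphic on $\D$, the kernel $K_w$ has as many negative squares on any disk in $\rho(w)$ as on $\rho(w)$.
\item A densely defined isometric relation between Pontryagin spaces of the same negative index extends to a bounded isometry, and the adjoint of this isometry is a contraction.
\item (Krein--Langer factorization.) Every $w\in\cS_{\kappa'}$ can be written as $b^{-1}s$, with $s\in\cS_0$ and a Blaschke--Potapov product $b$ of degree $\kappa'$, so that $\cH(w)$ consists of the functions
\begin{equation}\label{KL}
h=b^{-1}(h_1+h_2),\quad h_1\in\cH(s),\ h_2\in\cH(b),\qquad[h,h]=\|h_1\|^2_{\cH(s)}-\|h_2\|_{H^2}^2.
\end{equation}
\end{itemize}

The functions $K_w\ell$ are dense in $\cH=\cH(w)$, and $[h,K_w\ell]=\langle h,\ell\rangle$. Choose $\ell_1,\ldots,\ell_{\kappa'}$ so that the functions $K_w\ell_j$ have Gram matrix $-I$. The topology of $\cH$ is given by the Hilbert norm
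\begin{equation}\label{norm}
\|h\|^2=[h,h]+\pi(h),\qquad\pi(h)=2\sum_j|\langle h,\ell_j\rangle|^2.
\end{equation}
Note that $\pi(h)$ depends only on the values of $h$ at finitely many points. By \eqref{KL}, $w$ is bounded near $\T$, and there $|h(a)|\le{\rm const}\,\|h\|(1-|a|)^{-1/2}$.

\begin{La}\label{L:border}
Let $Q$ be a Hermitian form on $Y$ which vanishes on a subspace $Z$ of dimension $r<\infty$. If no nonzero vector of $Z$ is orthogonal to all of $Y$, then $\sq Q=r+\sq(Q|_{Z^\perp})$.
\end{La}

\begin{proof}
Choose an $r$-dimensional subspace $Z'$ which $Q$ puts in duality with $Z$. Then $Z+Z'$ is nondegenerate of signature $(r,r)$. If $Y_0$ is its orthogonal complement, then $Y=(Z+Z')\oplus Y_0$ and $Z^\perp=Z\oplus Y_0$.
\end{proof}

The next lemma is a version of Pontryagin's invariant subspace theorem without continuity or completeness assumptions. The fixed point argument follows Ky Fan \cite{Fan}. The use of invariant semidefinite subspaces in interpolation goes back to Ball and Helton \cite{BH}.

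\begin{La}\label{L:fan}
Let $\Delta$ be a Hermitian form on a vector space $\cD$ with $\sq\Delta=m<\infty$. Let $T:\cD\to\cD$ be linear with $\Delta[Tx]\ge\Delta[x]$ for all $x$. Then $\Delta$ is nonnegative on some $T$-invariant subspace of codimension $m$.
\end{La}

\begin{proof}
Let $\cD_-$ be a negative definite subspace of dimension $m$ and $\cD_+$ its orthogonal complement. Then $\Delta[x_++x_-]=|x_+|^2-|x_-|^2$, with a seminorm on $\cD_+$ and a norm on $\cD_-$. Let $\mathcal B$ be the set of linear maps $A:\cD_+\to\cD_-$ with $|Ax|\le|x|$. It is convex, and compact under pointwise convergence by Tychonoff's theorem. The graph of each $A\in\mathcal B$ is a nonnegative subspace of codimension $m$.

Let $\phi(A)$ be the convex set of those $A'\in\mathcal B$ whose graph contains the image under $T$ of the graph of $A$. This image is nonnegative, so it is the graph of a contraction defined on a subspace of $\cD_+$. Using an orthogonal projection in the Hilbert space generated by $\cD_+$, we extend this contraction to $\cD_+$. Hence $\phi(A)\neq\emptyset$. In block notation, $A'\in\phi(A)$ means
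$$
A'T_{++}x+A'T_{+-}Ax=T_{-+}x+T_{--}Ax\qquad(x\in\cD_+).
$$
Since $\dim\cD_-<\infty$, both sides are jointly continuous in $(A,A')$, so $\phi$ has closed graph. A correspondence with closed graph and nonempty convex values on a compact convex subset of a Hausdorff locally convex space has a fixed point \cite{Gl}. If $A\in\phi(A)$, the graph of $A$ is the required subspace.
\end{proof}

Parts (1) and (2) below restate the canonical coisometric realization \cite[Chapter 2]{ADRS} at an arbitrary base point.

\begin{La}\label{L:gamma}
Let $w$ be a generalized Schur function. Let $\Gamma$ be the space of all $(f,g,e,c)\in\cH\times\cH\times\C^p\times\C^q$ with $f(z)-zg(z)=e-w(z)c$.
\begin{enumerate}
\item If $a\in\rho(w)$, $h\in\cH$ and $c\in\C^q$, then $g=R_a(h+wc)\in\cH$, and hence
\begin{equation}\label{elt}
(h+ag,\ g,\ h(a)+w(a)c,\ c)\in\Gamma.
\end{equation}
\item The form $\Xi=[f,f]-[g,g]-|e|^2+|c|^2$ is nonnegative on $\Gamma$.
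\item For each $f_0\in\cH$ we have $(1-|a|)\,[R_a(h+wc),f_0]\to0$ as $|a|\to1$, uniformly for $\|h\|\le1$ and $|c|\le1$.
\end{enumerate}
\end{La}

\begin{proof}
Let $r=(1-|a|^2)^{1/2}$. The linear relation spanned by
$$
\Big(\frac{\bar\zeta-\bar a}{r}K_w(\cdot,\zeta)u,\ u\Big)\longmapsto\Big(\frac{1-a\bar\zeta}{r}K_w(\cdot,\zeta)u,\ w(\zeta)^*u\Big)\qquad(\zeta\in\rho(w),\ u\in\C^p)
$$
is isometric and densely defined from $\cH\oplus\C^p$ to $\cH\oplus\C^q$. Let its adjoint send $(h/r,c)$ to $(g',e)$. Then
$$
\frac{\zeta-a}{r}\,g'(\zeta)+e=\frac{1-\bar a\zeta}{r^2}\,h(\zeta)+w(\zeta)c.
$$
Hence $e=h(a)+w(a)c$ and $g=g'/r+\bar ah/r^2$, which proves (1). With $f=h+ag$ we have $g'=(g-\bar af)/r$, so $[h,h]/r^2-[g',g']=[f,f]-[g,g]$. The adjoint is a contraction, and therefore $\Xi\ge0$ at \eqref{elt}. Every element of $\Gamma$ has the form \eqref{elt}, with $h=f-ag$. This proves (2).

Let $\|h\|,|c|\le1$. For fixed $z$ we have $g(z)=O((1-|a|)^{-1/2})$. This gives (3) for $f_0=K_w\ell$, and also $\pi(g)=O((1-|a|)^{-1})$. By (2), $(1-|a|^2)[g,g]\le2+2\|g\|$. Thus $(1-|a|^2)\|g\|^2\le{\rm const}+2\|g\|$ by \eqref{norm}. So $(1-|a|)\|g\|$ is bounded, and (3) follows by density.
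\end{proof}

\section{Fundamental Matrix Inequality}

\begin{proof}[Proof of Theorem \ref{T:index}]
Write $F=F_w$ and $\kappa'=\sq w$, and put
$$
\cD=\{x\in X:Fx\in\cH\},\qquad\Delta[x]=P[x]-[Fx,Fx]\quad(x\in\cD).
$$

{\bf Step 1:} {\em $\sq\bK_w=\kappa'+\codim\cD+\sq\Delta$.}

For $x\in\cD$ we have $\bK_w[x,\ell]=\Delta[x]+[Fx+K_w\ell,Fx+K_w\ell]$. This gives the inequality $\le$.

For the converse, take finite dimensional subspaces $\cD_-\subseteq\cD$ and $Y\subseteq X$ such that $\Delta$ is negative definite on $\cD_-$ and $Y\cap\cD=\{0\}$. Fix a Hilbert inner product on $Y$, and define $\varphi_\ell\in Y$ by $(y,\varphi_\ell)=\langle Fy,\ell\rangle$. The pairs $(K_w\ell,\varphi_\ell)$ are dense in $\cH\oplus Y$. Indeed, a pair $(h,y)$ orthogonal to all of them satisfies $h+Fy=0$, so that $y\in\cD$, $y=0$ and $h=0$.

On $\cD_-\oplus Y\oplus\cH\oplus Y$ consider the continuous form
$$
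Q[x,y,h,\varphi]=\Delta[x]+2\re P(x,y)+P[y]+2\re(y,\varphi)+[Fx+h,Fx+h].
$$
Since $\bK_w[x+y,\ell]=Q[x,y,K_w\ell,\varphi_\ell]$, density gives $\sq\bK_w\ge\sq Q$. Let $\cH_-\subseteq\cH$ be negative definite of dimension $\kappa'$. For large $R>0$, the form $Q$ is negative definite on the subspace defined by $Fx+h\in\cH_-$ and $\varphi=-Ry$. Its dimension is $\kappa'+\dim Y+\dim\cD_-$. Taking the supremum over $Y$ and $\cD_-$ completes Step 1.

\smallskip
{\bf Step 2:} {\em If $\codim\cD<\infty$, then $T\cD\subseteq\cD$.}

For every $y\in X$,
\begin{equation}\label{shift}
F(z)y-zF(z)Ty=Ey-w(z)Cy.
\end{equation}
Fix $a\in\Omega\setminus\{0\}$. Let $x\in\cD$ and $y=(I-aT)^{-1}x$. By \eqref{shift}, $Fx+wCy-Ey=(z-a)FTy$. So $FTy=R_a(Fx+wCy)\in\cH$ by Lemma \ref{L:gamma}, and $y=x+aTy\in\cD$. Thus $(I-aT)^{-1}\cD\subseteq\cD$. These two subspaces have the same finite codimension, so they coincide. Hence $T\cD\subseteq\cD$.

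\smallskip
{\bf Step 3:} {\em $\delta(w)=\codim\cD+\sq\Delta$.}

An interpolated subspace lies in $\cD$ and is $\Delta$-nonnegative, which gives $\ge$. If $x$ and $Tx$ lie in $\cD$, then $\gamma_x=(Fx,FTx,Ex,Cx)\in\Gamma$ by \eqref{shift}. By \eqref{stein} and Lemma \ref{L:gamma},
\begin{equation}\label{exp}
\Delta[Tx]-\Delta[x]=\Xi[\gamma_x]\ge0.
\end{equation}
If $\codim\cD+\sq\Delta$ is finite, Step 2 and Lemma \ref{L:fan} therefore produce an interpolated subspace of that codimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lft}]
In both settings $(X,P)$ is a Pontryagin space of index $\kappa$, $\det\Theta\not\equiv0$, and
$$
K_{\Theta,J}(z,\zeta)=G(z)G(\zeta)^{[*]},
$$
where $[*]$ is the adjoint with respect to $P$. In (b) this is the reproducing property. In (a) we have $G(\zeta)^{[*]}=P^{-1}G(\zeta)^*$, and the identity is the usual consequence of \eqref{stein} and \eqref{theta}. We may assume that $\Theta$ is invertible on $\Omega$. With $v_\ell=\sum_\zeta F_w(\zeta)^{[*]}\ell(\zeta)$, completing the square gives
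\begin{equation}\label{schur}
\bK_w[x,\ell]=P[x+v_\ell]+\langle{\bf S}\ell,\ell\rangle,
\end{equation}
where, with $[U,\,-W]=[I,\,-w]\Theta$,
$$
{\bf S}(z,\zeta)=K_w(z,\zeta)-F_w(z)F_w(\zeta)^{[*]}=\frac{U(z)U(\zeta)^*-W(z)W(\zeta)^*}{1-z\bar\zeta}.
$$
Hence $\sq\bK_w=\kappa+\sq{\bf S}$.

We need one observation. Suppose that $\alpha$ is $p\times p$, that $[\alpha,\beta]$ has rank $p$ on $\Omega$, and that the kernel
\begin{equation}\label{pair}
\frac{\alpha(z)\alpha(\zeta)^*-\beta(z)\beta(\zeta)^*}{1-z\bar\zeta}
\end{equation}
has finitely many negative squares. Then $\det\alpha\not\equiv0$. Otherwise, at any number of distinct points $z_j$ we could choose rows $u_j$ with $u_j\alpha(z_j)=0$ and $\beta_j=u_j\beta(z_j)\ne0$. The resulting matrix $[-\beta_i\beta_j^*/(1-z_i\bar z_j)]$ is negative definite, being minus the Gram matrix of the linearly independent $H^2$ functions $\beta_j^*/(1-z\bar z_j)$.

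Let $w$ solve ${\bf P}_{\kappa+\nu}$. By Theorem \ref{T:index}, $\sq{\bf S}=\nu$. So $\det U\not\equiv0$, and $\cE=U^{-1}W$ satisfies
\begin{equation}\label{U}
[I,\,-w]\Theta=U[I,\,-\cE],\qquad{\bf S}(z,\zeta)=U(z)K_\cE(z,\zeta)U(\zeta)^*.
\end{equation}
Thus $\cE\in\cS_\nu$. The first relation in \eqref{U} is equivalent to
$$
\Theta\begin{bmatrix}\cE\\I\end{bmatrix}=\begin{bmatrix}w\\I\end{bmatrix}(\Theta_{21}\cE+\Theta_{22}).
$$
The left side has rank $q$, so this is equivalent to $w={\bf T}_\Theta[\cE]$. In particular, $w$ determines $\cE$.

Conversely, let $\cE\in\cS_\nu$ and $[\alpha,\,-\beta]=[I,\,-\cE]\Theta^{-1}$. The kernel \eqref{pair} equals
$$
K_\cE(z,\zeta)+[\alpha(z),\,-\beta(z)]\,K_{\Theta,J}(z,\zeta)\,[\alpha(\zeta),\,-\beta(\zeta)]^*,
$$
so it has at most $\kappa+\nu$ negative squares. Hence $w=\alpha^{-1}\beta$ is a generalized Schur function, and \eqref{U} holds with $U=\alpha^{-1}$. Therefore $w={\bf T}_\Theta[\cE]$ and $\sq\bK_w=\kappa+\nu$. Theorem \ref{T:index} completes the proof.
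\end{proof}

\section{Boundary interpolation conditions}

This section contains the proof of Theorem \ref{T:bdry}. We keep the notation $F$, $\cD$, $\Delta$ and $\gamma_x$. By Cauchy's estimates, an asymptotic relation for analytic functions that holds in every Stolz angle at $t$ may be differentiated.

Suppose that $w$ interpolates $\cM\subseteq X_t$, and let $x\in\cM$. Then $\Delta[T^jx]$ is a polynomial in $j\in\mathbb Z$. It is nonnegative, and it is nondecreasing by \eqref{exp}. So it is bounded as $j\to-\infty$, and hence constant. Thus $\Xi[\gamma_x]=0$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{orth}
\Xi(\gamma,\gamma_x)=0\qquad(\gamma\in\Gamma,\ x\in\cM).
\end{equation}

\begin{proof}[Proof of Statement (1)]
Every $T$-invariant subspace is the direct sum of its intersections with the spaces $X_t$. So it suffices to show that if $w$ interpolates $\cM_t\subseteq X_t$ for every $t$, then it interpolates $\bigoplus\cM_t$. Let $x\in\cM_t$ and $y\in\cM_\tau$ with $t\ne\tau$. By \eqref{orth} and the polarized form of \eqref{exp}, $\Delta(T^jx,T^jy)$ does not depend on $j$. It also equals $(\bar t\tau)^j$ times a polynomial in $j$. Hence it vanishes, and $\Delta\ge0$ on $\bigoplus\cM_t$.
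\end{proof}

\begin{proof}[Proof of Statement (2)]
We have
\begin{equation}\label{chain}
(T-\bar\zeta I)x_i(\zeta)=-(\bar\zeta-\bar t)^{m_i}x_{i,m_i-1},
\end{equation}
and consequently
\begin{equation}\label{Fx}
F(z)x_{ij}=\frac1{j!}\,\partial_{\bar\zeta}^j\,\frac{a_i(\zeta)^*-w(z)b_i(\zeta)^*}{1-z\bar\zeta}\bigg|_{\zeta=t}.
\end{equation}
Define linear maps $L_\zeta:\cM\to\cH$ by $L_\zeta x_{ij}=\frac1{j!}\partial^j_{\bar\zeta}\big(K_w(\cdot,\zeta)a_i(\zeta)^*\big)$. Then $[L_\zeta x,L_\zeta x]=P^w_\zeta[x]$.

Assume \eqref{tang} and $P^w_\zeta\to P^w\le P|_\cM$. Differentiating \eqref{tang} and using \eqref{Fx}, we see that $L_\zeta x\to Fx$ pointwise as $\zeta\to t$. By \eqref{norm}, $\|L_\zeta x\|^2\to P^w[x]+\pi(Fx)$. So $Fx\in\cH$, and the convergence is weak. Weak lower semicontinuity of the norm gives $[Fx,Fx]\le P^w[x]\le P[x]$.

Conversely, let $w$ interpolate $\cM$. Apply \eqref{orth} with $x=x_i(\zeta)$ and with the element \eqref{elt} for $a=\zeta$. By \eqref{chain}, the result is
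\begin{multline*}
[h,\ K_w(\cdot,\zeta)a_i(\zeta)^*-Fx_i(\zeta)]+\big(a_i(\zeta)w(\zeta)-b_i(\zeta)\big)c\\
=(\zeta-t)^{m_i}[R_\zeta(h+wc),\,Fx_{i,m_i-1}].
\end{multline*}
By Lemma \ref{L:gamma}(3), the right side is $o(|\zeta-t|^{m_i-1})$, uniformly for $\|h\|,|c|\le1$. Taking $h=0$ gives \eqref{tang}. Taking $c=0$ gives
\begin{equation}\label{strong}
\|K_w(\cdot,\zeta)a_i(\zeta)^*-Fx_i(\zeta)\|=o(|\zeta-t|^{m_i-1}).
\end{equation}
Differentiating in $\bar\zeta$, we obtain $L_\zeta x_{ij}\to Fx_{ij}$ in norm. Therefore $P^w_\zeta[x]\to[Fx,Fx]\le P[x]$.
\end{proof}

\begin{proof}[Proof of Statement (3)]
Write $s=s_t$ and $x_j=x_{tj}$. The nonzero invariant subspaces of $X_t$ are $\cM_m={\rm span}\{x_0,\ldots,x_{m-1}\}$, $1\le m\le n_t$. We show that $w$ interpolates $\cM_m$ if and only if \eqref{jet} holds, and that exactness corresponds to $c=0$.

For real $c$ put $\sigma=s\exp(cv^{2m-1})$, where $v=\log(z\bar t)$. This function is unimodular on $\T$ near $t$. Replacing $s$ by $\sigma$ leaves $T$, $E$ and $C$ unchanged on $\cM_m$, and turns $P$ into a form $P^\sigma$. With $u=\overline{\log(\zeta\bar t)}$,
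$$
K_s(z,\zeta)-K_\sigma(z,\zeta)=s(z)\overline{s(\zeta)}\ \frac{\exp\big(c(v^{2m-1}+u^{2m-1})\big)-1}{1-\exp(v+u)}.
$$
Up to terms of total degree at least $2m-1$, this equals $-c\sum_{j=0}^{2m-2}(-1)^jv^ju^{2m-2-j}$. So on $\cM_m$,
\begin{equation}\label{diag}
P-P^\sigma={\rm diag}\,(0,\ldots,0,(-1)^mc).
\end{equation}

Assume \eqref{jet}, that is, $w-\sigma=o(|z-t|^{2m-1})$ with $(-1)^mc\ge0$. Then \eqref{tang} holds. Let $z_0\to t$, and let $z,\zeta$ lie within distance $(1-|z_0|)/2$ of $z_0$. Then $K_w(z,\zeta)-K_\sigma(z,\zeta)=o((1-|z_0|)^{2m-2})$. Cauchy's estimates give $P^w_{z_0}\to P^\sigma$. By Statement (2) and \eqref{diag}, $w$ interpolates $\cM_m$, and it does so exactly if and only if $c=0$.

Conversely, let $w$ interpolate $\cM_m$. By \eqref{exp} and \eqref{orth}, $T$ induces a unitary operator on the quotient of $\cM_m$ by the null space of $\Delta|_{\cM_m}$. This operator has no eigenvalue other than $\bar t$, so it equals $\bar tI$. Hence $x_0,\ldots,x_{m-2}$ lie in the null space. By \eqref{diag} we can choose $c$ with $(-1)^mc\ge0$ such that $[Fx,Fy]=P^\sigma(x,y)$ on $\cM_m$. Pairing \eqref{strong} with $Fx_{m-1}$ gives
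$$
F_w(z)x_{m-1}=\sum_{j<m}P^\sigma(x_{m-1},x_j)(z-t)^j+o(|z-t|^{m-1}).
$$
By \eqref{Fx} and \eqref{pick}, $F_\sigma(z)x_{m-1}$ has the same expansion. Subtracting, we get
$$
(\sigma(z)-w(z))\,C(I-zT)^{-1}x_{m-1}=o(|z-t|^{m-1}).
$$
Since $Cx_0\ne0$, the second factor has a pole of order exactly $m$ at $t$. Thus $w-\sigma=o(|z-t|^{2m-1})$, which is \eqref{jet}.
\end{proof}

\section{Parameters and missed conditions}

Here we prove Theorem \ref{T:dual}. For $X=\C^n$, the identity \eqref{stein} implies
\begin{equation}\label{GJG}
G(1/\bar z)^*JG(z)=z\big((zI-T^*)^{-1}P+PT(I-zT)^{-1}\big).
\end{equation}
Put $z=\mu$, and multiply by $P^{-1}(I-\mu\wt T)$ on the right and by its adjoint on the left. This gives $\wt E^*\wt E-\wt C^*\wt C=\wt P-\wt T^*\wt P\wt T$. The root subspace $\wt X_t$ of $\wt T$ at $\bar t$ is the Euclidean orthogonal complement of $\bigoplus_{\tau\ne t}X_\tau$. So the dual data are boundary data with $\dim\wt X_t=n_t$.

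Next, $\Theta(z)^{-1}=J\Theta(1/\bar z)^*J$ and $G(z)-G(\mu)=(z-\mu)G(\mu)T(I-zT)^{-1}$. Together with \eqref{GJG}, these relations yield
\begin{equation}\label{Gt}
\Theta(z)^{-1}G(z)P^{-1}=G(\mu)P^{-1}(\mu I-T^*)(zI-T^*)^{-1}=\wt G(z).
\end{equation}
Hence, by \eqref{U},
\begin{equation}\label{Ft}
F_wP^{-1}=U\wt F_\cE.
\end{equation}
We may assume that $U$ is invertible on $\Omega$.

\begin{proof}[Proof of Statement (1)]
On $X\oplus\wt X_t\oplus\cL$ consider the form
$$
Q[x,y,\ell]=\bK_w[x,\ell]+2\re y^*x.
$$
We count its negative squares in two ways. The $Q$-orthogonal complement of the summand $\wt X_t$ is given by $x\in\bigoplus_{\tau\neq t}X_\tau$. So Lemma \ref{L:border} and Theorems \ref{T:index} and \ref{T:bdry} give
$$
\sq Q=n_t+\sq w+\sum_{\tau\ne t}\delta_\tau(w)=n_t+\kappa+\nu-\delta_t(w),
$$
where the last step uses Theorem \ref{T:lft}. On the other hand, \eqref{schur}, \eqref{U} and \eqref{Ft} show that
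$$
Q[x,y,\ell]=P[x+v_\ell+P^{-1}y]+\wt\bK_\cE[-y,U^*\ell].
$$
By Theorem \ref{T:index} for the dual data on $\wt X_t$, we get $\sq Q=\kappa+\nu+\wt\delta_t(\cE)$.
\end{proof}

\begin{proof}[Proof of Statement (2)]
The space $\wt\cD=\{y:\wt F_\cE y\in\cH(\cE)\}$ is $\wt T$-invariant by Step 2 of Section 4. If $\wt Ty=\bar ty$, then on $\C y$ the Stein identity holds whatever real value is assigned to $\wt P[y]$. So Theorem \ref{T:bdry}(2) shows that the two limit conditions in the statement are equivalent to $y\in\wt\cD$.

Suppose that there is no such $y\ne0$. Then $\wt\cD\cap\wt X_t=\{0\}$, and hence $\wt\cD\subseteq\bigoplus_{\tau\ne t}\wt X_\tau=X_t^\perp$. On the Pontryagin space $(X,P)\oplus\cH(\cE)$ define $\Lambda(x,h)=F_wx+Uh$, and put $k_\ell=(v_\ell,K_\cE(U^*\ell))$. Then
$$
[\xi,k_\ell]=\langle\Lambda\xi,\ell\rangle,\qquad\Lambda k_\ell=K_w\ell,\qquad[k_\ell,k_\ell]=[K_w\ell,K_w\ell].
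$$
So the closure of $\{k_\ell\}$ is the orthogonal companion of $\ker\Lambda$. By \eqref{Ft},
$$
\ker\Lambda=\{(P^{-1}y,-\wt F_\cE y):y\in\wt\cD\}.
$$
For $x\in X_t$ it follows that $(x,0)=\lim k_{\ell_j}$ for some sequence $\ell_j$. Then $K_w\ell_j\to F_wx$ pointwise, and $K_w\ell_j$ is a Cauchy sequence by \eqref{norm}. Thus $F_wx\in\cH(w)$ and $[F_wx,F_wx]=P[x]$.

Now suppose that such a vector $y\neq0$ exists and that $w$ interpolates $X_t$ exactly. Since $T^*y=ty$, the matrix $P_\varepsilon=P-\varepsilon yy^*$ also satisfies \eqref{stein}. For $\varepsilon>0$, replacing $P$ by $P_\varepsilon$ raises $\delta_t(w)$ from zero to a positive value and leaves the other $\delta_\tau(w)$ unchanged. By Theorems \ref{T:index} and \ref{T:bdry}, the new form $\bK_w$ has more than $\kappa+\nu$ negative squares.

However, for small $\varepsilon$ we have $\sq P_\varepsilon=\kappa$ and $P_\varepsilon^{-1}=P^{-1}+\varepsilon'P^{-1}yy^*P^{-1}$, where $\varepsilon'=O(\varepsilon)$. By \eqref{Ft}, the kernel $\bf S$ in \eqref{schur} becomes
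$$
U(z)\big(K_\cE(z,\zeta)-\varepsilon'f(z)f(\zeta)^*\big)U(\zeta)^*,\qquad f=\wt F_\cE y\in\cH(\cE).
$$
For small $\varepsilon'$, the form $[h,h]-\varepsilon'|[h,f]|^2$ is nonnegative on the positive part of a fundamental decomposition of $\cH(\cE)$. So this kernel has at most $\nu$ negative squares, which is a contradiction.
\end{proof}

\section{The degenerate case}

We use the tangential Nevanlinna--Pick theorem, also known as Leech's theorem \cite[Chapter 8]{AM}. It states that if operators $a(z):\mathfrak N_*\to\C^p$ and $b(z):\mathfrak N\to\C^p$ are given on a subset of $\D$, and if the kernel $(a(z)a(\zeta)^*-b(z)b(\zeta)^*)/(1-z\bar\zeta)$ is positive there, then $a\cE=b$ for some analytic contraction valued function $\cE$ on $\D$.

\begin{proof}[Proof of Theorem \ref{T:deg}]
{\bf Step 1:} {\em Let $\cE$ be any parameter. Suppose that finitely many points $z_j\in\Omega$, not necessarily distinct, and rows $\alpha_j,\beta_j,u_j$ satisfy $[\alpha_j,\,u_j]S(z_j)=[\beta_j,\,z_ju_j]$. Then for all $x\in X$,}
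\begin{equation}\label{key}
P[x]+2\re\sum_j[\alpha_j,\,-\beta_j]G(z_j)x+\sum_{i,j}\frac{\alpha_i\alpha_j^*-\beta_i\beta_j^*}{1-z_i\bar z_j}+\Big|Nx+\sum_ju_j^*\Big|^2\ge0.
\end{equation}

Put $\Phi=V_{10}(I-zV_{00})^{-1}$, so that $[z\Phi,\,I](V\oplus\cE)=[\Phi,\,S]$. Since $V\oplus\cE$ is an operator valued Schur function, the kernel
$$
K_S(z,\zeta)-\Phi(z)\Phi(\zeta)^*=[z\Phi(z),\,I]\,K_{V\oplus\cE}(z,\zeta)\,[\zeta\Phi(\zeta),\,I]^*
$$
is positive. Applying the identity $[z\Phi,\,I](V\oplus\cE)=[\Phi,\,S]$ to $(\widehat y,Cy,NTy)$ with $y=(I-zT)^{-1}x$, we get
$$
\Phi(z)\widehat x=\left(\begin{bmatrix}E\\N\end{bmatrix}-S(z)\begin{bmatrix}C\\NT\end{bmatrix}\right)(I-zT)^{-1}x.
$$
Hence, with $r_j=[\alpha_j,\,u_j]$, the left side of \eqref{key} equals
$$
\|\widehat x\|^2+2\re\sum_jr_j\Phi(z_j)\widehat x+\sum_{i,j}r_iK_S(z_i,z_j)r_j^*\ \ge\ \Big\|\widehat x+\sum_j\Phi(z_j)^*r_j^*\Big\|^2.
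$$

{\bf Step 2:} {\em If $\cE$ is proper and $w=w_{N,\cE}$, then $\sq\bK_w\le k$.}

With $M=S_{12}(zI-S_{22})^{-1}$ we have
\begin{equation}\label{MS}
[I,\,M(z)]\,S(z)=[w(z),\,zM(z)].
\end{equation}
Apply \eqref{key} to the rows $\ell(z)^*[I,\,M(z)]$. This gives
$$
\bK_w[x,\ell]+\Big|Nx+\sum_\zeta M(\zeta)^*\ell(\zeta)\Big|^2\ge0,
$$
which proves the claim. In particular, $w$ is a generalized Schur function, and $\sq w+\delta(w)\le k$ by Theorem \ref{T:index}.

\smallskip
{\bf Step 3:} {\em If $\cE$ is not proper, then $[0,\,u_0]S(z_0)=[0,\,z_0u_0]$ for some $z_0\in\Omega$ and some row $u_0\ne0$.}

Take $k+1$ distinct points $z_j\in\Omega$ and nonzero rows $u_j$ with $u_jS_{22}(z_j)=z_ju_j$. These rows are linearly dependent. After rescaling them and discarding some, but not all, we have $\sum u_j=0$. Use \eqref{key} with $x=0$, $\alpha_j=0$ and $\beta_j=u_jS_{21}(z_j)$. It shows that $\sum\beta_j^*/(1-z\bar z_j)$ has zero $H^2$ norm. So all $\beta_j$ vanish, and any remaining pair $z_j,u_j$ will do.

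For the map $N$ in Statement (2), it follows that every parameter is proper. Otherwise choose $x\in{\rm span}\{x_j\}$ with $Nx=-u_0^*$. Then $P[x]<0$, contrary to \eqref{key}.

\smallskip
{\bf Step 4:} {\em Every solution $w$ of ${\bf P}_k$ has the form \eqref{red}. If $k=\kappa$, one can use the map $N$ of Statement (2).}

By Theorem \ref{T:index}, $\sq\bK_w=k$. Choose $\xi_1,\ldots,\xi_k\in X\oplus\cL$ with Gram matrix $-I_k$, taking $\xi_j=(x_j,0)$ if $k=\kappa$. Define $N$ and a $p\times k$ matrix function $M$ on $\Omega$ by
$$
{\bf N}\xi:=\big(\bK_w(\xi,\xi_j)\big)_{j=1}^k=Nx+\sum_\zeta M(\zeta)^*\ell(\zeta),\qquad\xi=(x,\ell).
$$
The quantity $\bK_w[\xi]+|{\bf N}\xi|^2$ is the value of $\bK_w$ at the component of $\xi$ orthogonal to all $\xi_j$, so it is nonnegative. It generates a Hilbert space containing $H$. Let $\Psi(\zeta)^*u$ be the projection onto $H$ of the class of the element of $\cL$ that equals $u$ at $\zeta$ and vanishes elsewhere. Then
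$$
\Psi(z)\widehat x=F_w(z)x+M(z)Nx,
$$
and the kernel $K_w(z,\zeta)+M(z)M(\zeta)^*-\Psi(z)\Psi(\zeta)^*$ is positive. Put
$$
a=[z\Psi,\ I,\ M],\qquad b=[\Psi,\ w,\ zM].
$$
The formula for $\Psi$, applied to $(I-zT)x$, says that $a(z)V=b(z)$ on the domain of $V$. The positive kernel above equals $(a(z)a(\zeta)^*-b(z)b(\zeta)^*)/(1-z\bar\zeta)$. It is therefore unchanged when $a$ and $b$ are restricted to $\mathfrak N_*$ and $\mathfrak N$.

Leech's theorem now gives a parameter $\cE$ with $a(V\oplus\cE)=b$. The first block column of this equality gives $\Psi=[I,\,M]\Phi$. The second then gives \eqref{MS}.

If $\cE$ were not proper, Steps 1 and 3 would give $\bK_w[\xi]+|{\bf N}\xi+u_0^*|^2\ge0$ for all $\xi$. This fails for the vector $\xi\in{\rm span}\{\xi_j\}$ with ${\bf N}\xi=-u_0^*$. So $\cE$ is proper, and \eqref{MS} yields $w=w_{N,\cE}$.

Since $\sq w+\delta(w)\ge\kappa$ for every $w$, Steps 2--4 prove both statements.
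\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gap}]
The function $C(I-zT)^{-1}x_{tj}$ has its only pole at $t$, of order $j+1$. Hence
\begin{equation}\label{obs}
C(I-zT)^{-1}x\not\equiv0\qquad(x\neq0).
\end{equation}

(1) By Theorem \ref{T:deg}, ${\bf P}_\kappa$ has a solution $w_0$. Let $0\ne x\in\ker P$. If $F_{w_0}x\not\equiv0$, then Lemma \ref{L:border} with $Z=\C x$ gives $\sq\bK_{w_0}>\kappa$, contrary to Theorem \ref{T:index}. Thus
$$
w_0(z)=\frac{E(I-zT)^{-1}x}{C(I-zT)^{-1}x}.
$$
By \eqref{GJG}, this rational function is unimodular on $\T$, so it is a ratio of finite Blaschke products. For $w\ne w_0$ we have $F_wx=(w_0-w)C(I-zT)^{-1}x\not\equiv0$. Lemma \ref{L:border} with $Z=\ker P$ then gives $\sq\bK_w\ge\kappa+d$.

(2) First let $d=0$. For an eigenvector $y$ of $\wt T$, the Stein identity gives $|\wt Ey|=|\wt Cy|$. This number is nonzero by \eqref{Gt} and \eqref{obs}. Take $\cE(z)=\varepsilon z^{\kappa-k}\in\cS_{k-\kappa}$ with $0<\varepsilon<1$. Then $K_\cE(z,z)\to\infty$ as $|z|\to1$. By Theorems \ref{T:lft}--\ref{T:dual}, the functions ${\bf T}_\Theta[\cE]$ are distinct and have the required properties.

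If $d>0$, choose a unimodular constant function $\eta\ne w_0$. Then $x\mapsto F_\eta x$ is injective on $\ker P$. So there are $\tau_1,\ldots,\tau_d\in\T\setminus\cZ$ such that the map $Bx=(F_\eta(\tau_j)x)_{j=1}^d$ is bijective from $\ker P$ to $\C^d$. Add these points as simple nodes with $s_{\tau_j}\equiv\eta$. By \eqref{pick} and \eqref{Fx}, the new Pick matrix is
$$
\begin{bmatrix}P&B^*\\B&0\end{bmatrix}.
$$
With respect to this matrix, the orthogonal complement of $\ker P$ is $X$. So the matrix has $\kappa+d$ negative eigenvalues by Lemma \ref{L:border}, and its kernel is $\ker P\cap\ker B=\{0\}$. The case $d=0$ applies to the enlarged data.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:nud}]
We may assume that $X$ is closed. Take $T=R_0$, $Ex=x_1(0)$, $Cx=x_2(0)$ and $P[x]=\|x_1\|^2-\|x_2\|^2$. By Theorem \ref{T:deg}, some $w=s/b\in\cS_{\kappa'}$ interpolates a subspace $\cM$ of codimension $\kappa-\kappa'$. For $x\in\cM$, write $F_wx=x_1-wx_2$ as in \eqref{KL}, and put $y=bx_1-h_2=h_1+sx_2$. Then
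$$
\|y\|^2=\|x_1\|^2+\|h_2\|^2\ge\|h_1\|^2_{\cH(s)}+\|x_2\|^2.
$$
The map $L(h,g)=h+sg$ is a contraction from $\cH(s)\oplus H^2$ to $H^2$. It does not decrease the norm of $(h_1,x_2)$, so $(h_1,x_2)=L^*y$. Thus $x_2=M_s^*y$. Also $x_1=M_b^*y$.

Consequently the map $x\mapsto M_s^*x_1-M_b^*x_2$ vanishes on $\cM$. Its range is an $R_0$-invariant subspace of $H^2$ of dimension at most $\kappa-\kappa'$. By Beurling's theorem, this range lies in $\ker M_\beta^*$ for a Blaschke product $\beta$ of degree $\kappa-\kappa'$. Take $f=\beta s$ and $B=\beta b$.
\end{proof}

\section{An example}

Take $\cZ=\{1\}$, $n_1=2$ and $s_1(z)=z\exp(\log^3z)$. Then
$$
T=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad\begin{bmatrix}E\\C\end{bmatrix}=\begin{bmatrix}1&0\\1&1\end{bmatrix},\qquad P=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad\kappa=1.
$$
A function $w$ has defect $0$ when
\begin{equation}\label{ex}
w(z)=z+\gamma(z-1)^3+o(|z-1|^3)
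\end{equation}
with $\gamma\ge1$. It has defect at most $1$ when $w(1)=1$ and $d_w(1)\le1$. For $\mu=-1$,
$$
\Theta(z)=\frac1{4(1-z)^2}\begin{bmatrix}5z^2-9z+2&-3z^2-z+2\\2z^2-z-3&2z^2-9z+5\end{bmatrix},
$$
so that
$$
w={\bf T}_\Theta[\cE]=z-\frac{2(z-1)^3(1+\cE)}{(2z^2-z-3)(1+\cE)+8(1-z)}.
$$
The eigenvector $y=(0,1)^\top$ of $\wt T$ has $\wt Ey=-\wt Cy=\frac12$ and $\wt P[y]=1$. By Theorem \ref{T:dual}, $w$ misses a condition precisely when $\cE(1)=-1$ and $d_\cE(1)\le4$. Three parameters illustrate this.

\smallskip
{\bf 1.} For $\cE=0$, the function $w$ has one pole in $\D$ and satisfies \eqref{ex} with $\gamma=1$. It solves ${\bf P}_1$ and interpolates exactly.

{\bf 2.} For $\cE=-z^4$ we have $d_\cE(1)=4$, and
$$
w(z)=\frac{5z^3+6z^2+5z+2}{2z^3+5z^2+6z+5}
$$
is a Blaschke product with $w(1)=1$ and $d_w(1)=5/9$. It solves ${\bf P}_1$ with no pole and one missed condition.

{\bf 3.} For $\cE=-1/z\in\cS_1$ we get $w=z-2(z-1)^3/(2z^2-9z-3)$. This function has one pole in $\D$ and has the expansion \eqref{ex} with $\gamma=1/5$. It misses one condition and solves ${\bf P}_2$.

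\end{document}
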